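# The optimal cost of Runge approximation by remote forcing for the linearized resistive MHD system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higaki and Sueur approximated solutions of the linearized resistive MHD system in a bounded domain by whole-space solutions driven by a remote force. Their theorem assumes a small background field. Its cost is doubly exponential in the accuracy $\varepsilon$, and its error bound grows exponentially in time. We remove the smallness assumption and reduce the cost to $\exp(C\varepsilon^{-1/2})$. For the evolving part of the solution, the error, the force and the approximant all decay exponentially, at any rate below the spectral gap. We also prove a matching lower bound, which holds in every domain when the background field is zero.

## 1. Introduction

### 1.1 Setting

We use the setting of [HS2]. Let $D\subset\mathbb R^3$ be a bounded smooth domain of arbitrary topology. We write $\|\cdot\|_G$ for the $L^2(G)$ norm, and omit $G$ when it is clear. Let $L^2_\sigma(D)$ be the space of divergence-free fields with zero normal trace, and $\mathbb P_D$ the orthogonal projection onto it. The curl-free fields in $L^2_\sigma(D)$ form a finite-dimensional space $X_{\rm har}\subset C^\infty(\overline D)^3$. Its orthogonal complement in $L^2_\sigma(D)$ is denoted by $\mathscr X$.

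Fix a real field $H_*\in X_{\rm har}$. The MHD operator linearized at $(0,H_*)$ acts on $L^2_\sigma(D)\times\mathscr X$ by
$$
\mathbb S(v,H)=\Big(-\mathbb P_D(\Delta v+H_*\cdot\nabla H+H\cdot\nabla H_*),\ \operatorname{curl}(\operatorname{curl}H+H_*\times v)\Big).
$$
Its domain consists of the $H^2$ pairs with $v=0$ and $\operatorname{curl}H\times n=0$ on $\partial D$. The solutions of the linearized system in $D$ are
$$
V(t)=e^{-t\mathbb S}V_0+(0,H'),\qquad H'\in X_{\rm har}.\tag{1.1}
$$
Put $\kappa_*=\inf\operatorname{Re}\operatorname{spec}\mathbb S$. We check in Section 2 that $\kappa_*>0$ for every $H_*$.

Let $h\in W^{1,\infty}(\mathbb R^3)^3$ be any real, compactly supported, divergence-free extension of $H_*$. This includes the extension used in [HS2]. Smooth extensions also exist (Section 5).

Let $Y\Subset\mathbb R^3\setminus\overline D$ be a smooth bounded open set that meets every component of $\mathbb R^3\setminus\overline D$. Forces take values in $\mathcal Y=L^2(Y)^3\times L^2_\sigma(Y)$ and are extended by zero. For $U=(u,B)$ put
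$$
\mathcal CU=\big(-h\cdot\nabla B-B\cdot\nabla h,\ \operatorname{curl}(h\times u)\big).
$$
The forced whole-space system is
$$
\partial_tU-\Delta U+\mathcal CU+(\nabla p,0)=F,\qquad \operatorname{div}u=\operatorname{div}B=0\qquad\text{in }\mathbb R^3.\tag{1.2}
$$
As in [HS2], the initial value $U(0)$ is part of the construction.

### 1.2 Previous results

Quantitative Runge approximation was initiated by Rüland and Salo [RS] for elliptic equations. See [GRZ] and [P] for the Helmholtz and time-harmonic Maxwell equations. For the unsteady Stokes system, Higaki and Sueur [HS1] proved a qualitative theorem. Higaki [Hi] proved a quantitative one when $\mathbb R^3\setminus D$ is connected. His approximants are unforced and may grow at spatial infinity; the error is $\varepsilon e^t$ and the bound is doubly exponential.

For the problem considered here, the best result I know of is the following.

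**Theorem (Higaki–Sueur [HS2, Theorem 1.1]).** *Assume that $H_*$ and $h$ are sufficiently small in $W^{1,\infty}$, and let $\rho_0\in(0,1)$. There are $C,\nu>0$ such that, for small $\varepsilon$ and every $V$ as in (1.1) with $V_0\in D(\mathbb S)$, there is a solution $U$ of (1.2) with force $F(t)+F'$ satisfying*
$$
\|V(t)-U(t)\|_D\le C\varepsilon e^{\rho_0t}\|\mathbb SV_0\|+C\varepsilon\|H'\|,
$$
$$
\|F(t)\|\le \exp\big(C\exp(\varepsilon^{-\nu})\big)e^{\rho_0t}\|\mathbb SV_0\|,\qquad \|F'\|\le\exp(C\varepsilon^{-\nu})\|H'\|.
$$

The exponent $\nu$ is not explicit, and no lower bound is given. In [HS2, Remark 1.2(iii)] the authors note that a decaying error would need further low-frequency information or a different construction.

### 1.3 New results

No smallness is assumed from now on.

**Theorem 1.** *Let $0<\kappa<\kappa_*$. Let $0<s\le2$ and $\nu=2/5$; if $h$ is smooth, $s>0$ and $\nu>0$ may be arbitrary. There is $C=C(D,Y,h,\kappa,s,\nu)$ such that the following hold for all $0<\varepsilon<1$.*

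**(a)** *For every $V_0\in D(\mathbb S^{s/2})$ there are $F\in C^\infty([0,\infty);\mathcal Y)$ and a solution $U\in C^\infty([0,\infty);H^2(\mathbb R^3))$ of (1.2) such that, for all $t\ge0$,*
$$
\|e^{-t\mathbb S}V_0-U(t)\|_D\le\varepsilon\,e^{-\kappa t}\,\|\mathbb S^{s/2}V_0\|,\tag{1.3}
$$
$$
\|F(t)\|_Y+\|U(t)\|_{H^2(\mathbb R^3)}\le\exp(C\varepsilon^{-1/s})\,e^{-\kappa t}\,\|V_0\|.\tag{1.4}
$$

**(b)** *For every $H'\in X_{\rm har}$ there are $F'\in\mathcal Y$ and a stationary solution $U'\in L^6(\mathbb R^3)$ of (1.2) with force $F'$ such that*
$$
\|(0,H')-U'\|_D\le\varepsilon\|H'\|,\qquad \|F'\|_Y+\|\nabla U'\|_{H^1(\mathbb R^3)}\le\exp(C\varepsilon^{-\nu})\|H'\|.
$$

The sum $U+U'$ approximates (1.1). For $s=2$, the class of data in [HS2], the comparison is as follows.

| | [HS2] | Theorem 1 |
|---|---|---|
| Background field | small | arbitrary |
| Cost of the evolving part | $\exp(C\exp(\varepsilon^{-\nu}))$ | $\exp(C\varepsilon^{-1/2})$ |
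| Time factor in its error and cost | $e^{\rho_0t}$ | $e^{-\kappa t}$, any $\kappa<\kappa_*$ |
| Exponent $\nu$ for the stationary part | unspecified | $2/5$; any $\nu>0$ for smooth $h$ |

No rate $\kappa>\kappa_*$ is possible in (a), as one sees by applying (1.3) and (1.4) to an eigenvector of $\mathbb S$. The exponent $1/s$ cannot be lowered either.

**Theorem 2.** *Let $H_*=0$ and $h=0$. Let $D$ and $Y$ be any sets as above, and let $s>0$. There is $c>0$ such that, for every small $\varepsilon>0$, there is $V_0\in C_c^\infty(D)^6$ with $\|\mathbb S^{s/2}V_0\|\le1$ and the following property. Suppose that $U\in L^1(0,1;(L^2+L^6)(\mathbb R^3))$ solves (1.2) in distributions with $F\in L^1(0,1;\mathcal Y)$, and that $\|e^{-t\mathbb S}V_0-U(t)\|_D\le\varepsilon$ for a.e. $t\in(0,1)$. Then*
$$
\int_0^1\|F(t)\|_Y\,dt\ge\exp(c\,\varepsilon^{-1/s}).
$$

Theorem 2 places no restriction on the size of $U(0)$. It shows that Theorem 1(a) is optimal as a statement about all backgrounds. I do not claim a lower bound for each fixed nonzero $h$, nor that the exponent $2/5$ in (b) is optimal.

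### 1.4 Method

We extend the solution from $D$ to $\mathbb R^3$. This creates a residual supported outside $D$, which we cancel one frequency at a time on the line $\operatorname{Re}\lambda=-\kappa$. That line crosses the continuous spectrum of the whole-space problem, but the resulting singularity is integrable. Unstable modes are handled by compactness and unique continuation, in the spirit of the Fattorini criterion [BT].

The duality between approximation and unique continuation is used as in [RS, HS2], and the passage to vorticities is taken from [HS2]. Global Carleman weights go back to [FI], and estimates with divergence-form sources to [IP]; they were applied to stability up to the boundary in [BCD]. To reach the exact exponent, we add convexity to the weight in a boundary layer of width $1/\tau$. That convexity of the weight improves a Carleman estimate is a known principle; see [KT]. The estimate we need is proved in full.

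Fields are complex-valued; for real data, take real parts. We write $\langle r\rangle=(1+r^2)^{1/2}$. Fix $R$ such that $\overline D\cup\overline Y\cup\operatorname{supp}h$ lies in $\mathcal B_R=\{|x|<R\}$, and put $\mathcal B=\mathcal B_{R+1}$. Constants never depend on $\tau$, $\lambda$, $\varepsilon$ or the data.

## 2. The semigroup in $D$

Write $\mathbb S=\mathbb S_0+\mathbb S_1$, where $\mathbb S_0(v,H)=(-\mathbb P_D\Delta v,\operatorname{curl}\operatorname{curl}H)$. We use the following classical facts ([T], [ST], [ABDG, Corollary 2.15]). The operator $\mathbb S_0$ is positive and self-adjoint with compact inverse. For each $k\ge0$, $\mathbb S_0^{-1}$ is bounded from $H^k$ to $H^{k+2}$, and $\mathbb P_D$ is bounded on $H^k$.

Since $\operatorname{curl}H_*=0$, we have $H_*\cdot\nabla H+H\cdot\nabla H_*=\nabla(H_*\cdot H)-H_*\times\operatorname{curl}H$. Therefore
$$
\mathbb S_1(v,H)=\big(\mathbb P_D(H_*\times\operatorname{curl}H),\ \operatorname{curl}(H_*\times v)\big).
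$$
The second component lies in $\mathscr X$ because $H_*\times v\in H^1_0(D)$. Also $\|\mathbb S_1V\|_{H^k}\le C_k\|V\|_{H^{k+1}}$, so $\mathbb S_1$ has relative bound zero with respect to $\mathbb S_0$. Hence $\mathbb S$ is sectorial with compact resolvent [He, Theorem 1.3.2]. Moreover,
$$
\langle\mathbb S_1V,V\rangle=\int_DH_*\cdot\big(\operatorname{curl}H\times\bar v-\operatorname{curl}\bar H\times v\big)
$$
is purely imaginary. Thus $\kappa_*\ge\min\operatorname{spec}\mathbb S_0>0$. In particular $\mathbb S$ is invertible, and bootstrapping in $\mathbb S_0V=\mathbb SV-\mathbb S_1V$ gives
$$
\|V\|_{H^{2k}(D)}\le C_k\|\mathbb S^kV\|\qquad(V\in D(\mathbb S^k),\ k\in\mathbb N).\tag{2.1}
$$
By [He, Theorem 1.4.3], for $0<\kappa'<\kappa_*$ and $t>0$,
$$
\|\mathbb S^\alpha e^{-t\mathbb S}\|\le Ct^{-\alpha}e^{-\kappa't}\quad(\alpha\ge0),\qquad\|(I-e^{-t\mathbb S})\mathbb S^{-\alpha}\|\le Ct^\alpha\quad(0<\alpha\le1).\tag{2.2}
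$$

## 3. Unique continuation up to the boundary

In this section $\Omega$ is either $\mathcal B_R\setminus\overline D$ or $\mathcal B_R$, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. In both cases $Y$ meets every component of $\Omega$. Choose open sets $Y_0\Subset Y_1\Subset Y$ with the same property.

### 3.1 The weight

Apply the Fursikov–Imanuvilov lemma ([FI, Lemma 1.1], [Co, Lemma 2.68]) on each component of $\Omega$. It gives $\psi\in C^\infty(\overline\Omega)$ with $\psi>0$ in $\Omega$, $\psi=0$ on $\partial\Omega$, and $\nabla\psi\ne0$ on $\overline\Omega\setminus Y_0$.

Extend $\psi$ smoothly to $\overline{\mathcal B}$ so that $\psi<0$ outside $\overline\Omega$, and normalize it so that $|\psi|\le1$. For small $\delta>0$, the set
$$
\mathcal O=\{\psi>-2\delta\}\setminus\overline{Y_0}
$$
is relatively compact in $\mathcal B$, and $|\nabla\psi|\ge c>0$ on it.

For $\tau\ge\gamma\ge2$ define
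$$
g(r)=\tau\big(e^{\gamma(r+1)}-e^\gamma\big)+\langle\tau r\rangle-1,\qquad\Phi=\Phi_\tau=g(\psi),\qquad\mu=\mu_\tau=g''(\psi).
$$
Put $m=\gamma\tau e^{\gamma(\psi+1)}\ge\gamma\tau$. Then
$$
\tfrac12m\le g'(\psi)\le2m,\qquad\mu=\gamma m+\tau^2\langle\tau\psi\rangle^{-3}\le m^2.\tag{3.1}
$$
The third and fourth derivatives of $\langle r\rangle$ are $O(\langle r\rangle^{-3})$. Hence $|g'''|\le C\tau g''$ and $|g''''|\le C\tau^2g''$, and so
$$
|\nabla\Phi|\le Cm,\qquad|\nabla\mu|\le C\tau\mu,\qquad|\Delta^2\Phi|\le C\tau^2\mu,\tag{3.2}
$$
with $C$ independent of $\gamma$ and $\tau$.

**Lemma 3.** *One can fix $\gamma$ so that the following holds for $\tau\ge\gamma$ and $\lambda\in\mathbb C$ with $|\lambda|\le\tau^2$. If $w\in L^2(\mathcal B)$, $J\in L^2(\mathcal B)^3$ and $(\lambda-\Delta)w=\operatorname{div}J$ in $\mathcal B$, then*
$$
\|\mu^{1/2}e^\Phi w\|_{\mathcal B}\le C\|e^\Phi J\|_{\mathcal B}+Ce^{-c\tau}\|w\|_{\mathcal B}+e^{C\tau}\|w\|_{Y_1}.
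$$

*Proof. Step 1: compact support and an $L^2$ source.* Let $w\in C_c^\infty(\mathcal O)$ and $f=e^\Phi w$. Then $e^\Phi(\lambda-\Delta)w=P_+f+P_-f$, where
$$
P_+=-\Delta-|\nabla\Phi|^2+\operatorname{Re}\lambda,\qquad P_-=2\nabla\Phi\cdot\nabla+\Delta\Phi+i\operatorname{Im}\lambda
$$
are symmetric and antisymmetric respectively. Thus
$$
\|e^\Phi(\lambda-\Delta)w\|^2\ge\|P_+f\|^2+\langle[P_+,P_-]f,f\rangle,
$$
and
$$
\langle[P_+,P_-]f,f\rangle=\int4\nabla^2\Phi(\nabla f,\nabla\bar f)+\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|f|^2 .
$$
Set $I_0=\int\mu m^2|f|^2$ and $I_1=\int\mu|\nabla f|^2$. We have $\nabla^2\Phi=\mu\,\nabla\psi\otimes\nabla\psi+g'(\psi)\nabla^2\psi$, as well as $m\le\mu/\gamma$ and $\tau\le m/\gamma$. By (3.1) and (3.2),
$$
\langle[P_+,P_-]f,f\rangle\ge cI_0-C\int\Big(m|\nabla f|^2+(m^3+\tau^2\mu)|f|^2\Big)\ge cI_0-\frac C\gamma(I_0+I_1).
$$
Next,
$$
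\operatorname{Re}\langle P_+f,\mu f\rangle=I_1+\operatorname{Re}\int\bar f\,\nabla\mu\cdot\nabla f+\int\mu\big(\operatorname{Re}\lambda-|\nabla\Phi|^2\big)|f|^2 .
$$
Since $\|\mu f\|^2\le I_0$ and $|\lambda|\le m^2$, this gives $I_1\le\|P_+f\|I_0^{1/2}+C(I_0I_1)^{1/2}+CI_0$. Hence $I_1\le C(\|P_+f\|^2+I_0)$.

All constants so far are independent of $\gamma$. Fixing $\gamma$ large, we obtain $I_0\le C\|e^\Phi(\lambda-\Delta)w\|^2$, and therefore
$$
\tau\|\mu^{1/2}e^\Phi w\|\le C\|e^\Phi(\lambda-\Delta)w\|.\tag{3.3}
$$
By density this holds for all $w\in H^2$ with compact support in $\mathcal O$. With $\gamma$ now fixed, there is $\Lambda\ge1$ such that
$$
\tau\le g'\le\Lambda\tau\ \text{ on }[-1,1],\qquad g(0)=0,\qquad\tau\le\mu\le C\tau^2.\tag{3.4}
$$

*Step 2: a divergence-form source.* Choose $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $\{\psi\ge-\delta\}\setminus Y_1$. Choose $\chi_1\in C_c^\infty(\mathcal O)$ equal to $1$ near $\operatorname{supp}\chi$. For $w$ and $J$ as in the lemma,
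$$
(\lambda-\Delta)(\chi w)=J_0+\operatorname{div}J_1,\qquad J_0=w\Delta\chi-J\cdot\nabla\chi,\quad J_1=\chi J-2w\nabla\chi .
$$
Put $K=\tau^{-1}\|e^\Phi J_0\|+\|e^\Phi J_1\|$. Fix $L\ge1$ with $2|\nabla\Phi|\le L\tau$, and let $y\in H^1_0(\mathcal O)$ solve
$$
(L^2\tau^2-\Delta)y=J_0+\operatorname{div}J_1 .
$$
Testing with $e^{2\Phi}\bar y$ gives $\tau\|e^\Phi y\|+\|e^\Phi\nabla y\|\le CK$. Furthermore,
$$
(\lambda-\Delta)(\chi w-\chi_1y)=(L^2\tau^2-\lambda)\chi_1y+2\nabla\chi_1\cdot\nabla y+y\Delta\chi_1 .
$$
The right side, multiplied by $e^\Phi$, has $L^2$ norm at most $C\tau K$. Thus $\chi w-\chi_1y\in H^2$, and (3.3) applies to it. Using also $\mu^{1/2}\le C\tau$, we get
$$
\|\mu^{1/2}e^\Phi\chi w\|\le CK.
$$
Finally, $1-\chi$ and the derivatives of $\chi$ vanish outside $Y_1\cup\{\psi<-\delta\}$. We have $\Phi\le C\tau$ on $Y_1$ and $\Phi\le-\delta\tau$ on $\{\psi<-\delta\}$. So both $K$ and $\|\mu^{1/2}e^\Phi(1-\chi)w\|$ are bounded by the right side of the asserted inequality. ∎

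### 3.2 The adjoint system

The formal adjoint of $\mathcal C$ is
$$
\mathcal C^*(\varphi,\Psi)=\big((\operatorname{curl}\Psi)\times h,\ h\cdot\nabla\varphi-(\nabla h)^\top\varphi\big),\qquad((\nabla h)^\top\varphi)_k=\sum_i\varphi_i\,\partial_kh_i .
$$
Let $\Pi$ be the orthogonal projection of $L^2(\mathcal B)^6$ onto $\mathcal Y$.

**Proposition 4.** *Let $W=(\varphi,\Psi)\in H^2(\mathcal B)^6$ with $\operatorname{div}\varphi=0$, and let $E=(E_1,E_2)\in L^2(\mathcal B)^6$. Assume that both components of $(\lambda-\Delta)W+\mathcal C^*W-E$ are curl-free in $\mathcal B$. Then, for $\tau\ge\tau_0$ and $|\lambda|\le\tau^2$,*
$$
\tau^2\|e^{\tau d}\varphi\|_\Omega+\tau\|e^{\tau d}\operatorname{curl}\Psi\|_\Omega\le C\big(\|E\|_{\mathcal B}+\|W\|_{H^2(\mathcal B)}\big)+e^{C\tau}\big(\|E\|_\Omega+\|\Pi W\|\big).\tag{3.5}
$$
*Here $\tau_0$ and $C$ depend only on the geometry and on $\|h\|_{W^{1,\infty}}$.*

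*Proof.* Write $\mathcal N_\tau$ for the right side of (3.5), allowing $C$ to increase from line to line. Put $Q=\operatorname{curl}\varphi$, $\omega=\operatorname{curl}\Psi$ and $X=(\varphi,Q,\omega)$. The identity $h\cdot\nabla\varphi+(\nabla h)^\top\varphi=\nabla(h\cdot\varphi)+Q\times h$ gives
$$
\begin{aligned}
-\Delta\varphi&=\operatorname{curl}Q,\\
(\lambda-\Delta)Q&=\operatorname{curl}(E_1-\omega\times h),\\
(\lambda-\Delta)\omega&=\operatorname{curl}\big(E_2-Q\times h+2(\nabla h)^\top\varphi\big).
\end{aligned}\tag{3.6}
$$

Take a real $\zeta\in C_c^\infty(Y)$ equal to $1$ on $Y_1$. The pair $\Theta=(\zeta^2\varphi+\operatorname{curl}(\zeta^2Q),\operatorname{curl}(\zeta^2\omega))$ belongs to $\mathcal Y$. Hence
$$
\|\zeta X\|^2=\langle\Theta,W\rangle\le C\|W\|_{H^2(\mathcal B)}\|\Pi W\|,
$$
and Young's inequality gives $e^{C\tau}\|X\|_{Y_1}\le\mathcal N_\tau$. Also $\|e^\Phi E\|\le\mathcal N_\tau$, because $\Phi\le0$ outside $\Omega$.

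Apply Lemma 3 to each scalar equation in (3.6). We get $\|\mu^{1/2}e^\Phi X\|\le C\|e^\Phi X\|+\mathcal N_\tau$. Since $\mu\ge\tau$, for large $\tau$ this yields
$$
\|\mu_\tau^{1/2}e^{\Phi_\tau}X\|\le\mathcal N_\tau.\tag{3.7}
$$

We now use the extra convexity. Put $\tau_\pm=(2\Lambda)^{\pm1}\tau$. By (3.4),
$$
\Phi_{\tau_\pm}-\Phi_\tau\ge\tfrac12\tau_\pm|\psi|\quad\text{on }\{\pm\psi\ge0\}.
$$
By (3.1), $\mu_{\tau_\pm}^{1/2}\ge\tau_\pm\langle\tau_\pm\psi\rangle^{-3/2}\ge c\tau e^{-\tau_\pm|\psi|/2}$. Consequently
$$
\tau e^{\Phi_\tau}\le C\sum_\pm\mu_{\tau_\pm}^{1/2}e^{\Phi_{\tau_\pm}}\quad\text{in }\mathcal B.\tag{3.8}
$$
Suppose that $\tau$ is at least a large fixed multiple of $1+|\lambda|^{1/2}$. Then (3.7), used at $\tau_\pm$, and (3.8) give
$$
\tau\|e^{\Phi_\tau}X\|\le\mathcal N_\tau .
$$
Apply Lemma 3 again, this time only to $-\Delta\varphi=\operatorname{curl}Q$. By the last bound, $\tau\|\mu_\tau^{1/2}e^{\Phi_\tau}\varphi\|\le\mathcal N_\tau$. A second use of (3.8) gives
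$$
\tau^2\|e^{\Phi_\tau}\varphi\|\le\mathcal N_\tau .
$$
Finally, $\Phi_\tau\ge\tau\psi\ge c\tau d$ in $\Omega$. Replacing $\tau$ by a large fixed multiple of itself proves (3.5) in the stated range. ∎

Take $\Omega=\mathcal B_R$ and let $\tau\to\infty$. If $E=0$ and $\Pi W=0$, we find that $\varphi=\operatorname{curl}\Psi=0$ in $\mathcal B_R$. Since $\operatorname{supp}h\subset\mathcal B_R$, under the hypotheses of Proposition 4,
$$
E=0\ \text{ and }\ \Pi W=0\quad\Longrightarrow\quad\mathcal C^*W=0.\tag{3.9}
$$

From now on $\Omega=\mathcal B_R\setminus\overline D$.

## 4. Cancelling an exterior source by a remote force

Let $\mathbb P$ be the Leray projection on $\mathbb R^3$, acting on both components of a pair. Put
$$
\Gamma=\{-\kappa+i\sigma:\sigma\in\mathbb R\setminus\{0\}\}\cup\{0\},\qquad G_\lambda=(\lambda-\Delta)^{-1}\mathbb P\quad(\lambda\in\Gamma).
$$
We apply $G_\lambda$ to elements $\Xi\in L^2(\mathcal B)^6$, extended by zero. Plancherel's theorem and the bound $\|\hat\Xi\|_\infty\le C\|\Xi\|$ give
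$$
\begin{aligned}
\|G_{-\kappa+i\sigma}\Xi\|_{H^j(\mathbb R^3)}&\le C|\sigma|^{j/2-1}\|\Xi\|&&(|\sigma|\ge1,\ j=0,1,2),\\
\|G_{-\kappa+i\sigma}\Xi\|_{H^2(\mathbb R^3)}&\le C|\sigma|^{-1/2}\|\Xi\|&&(0<|\sigma|\le1),\\
\|G_0\Xi\|_{L^6}+\|\nabla G_0\Xi\|_{H^1(\mathbb R^3)}&\le C\|\Xi\|.
\end{aligned}\tag{4.1}
$$
The second line uses $\int_{|\xi|^2\le2\kappa}\big((|\xi|^2-\kappa)^2+\sigma^2\big)^{-1}d\xi\le C/|\sigma|$.

Locally there is no singularity at $\sigma=0$. To see this, put $K_z(x)=e^{-z|x|}/(4\pi|x|)$. If $\lambda=z^2$ with $\operatorname{Re}z>0$, then
$$
G_\lambda\Xi=K_z*\Xi+\nabla\operatorname{div}\big(z^{-2}(K_0-K_z)*\Xi\big).
$$
The map $z\mapsto K_z\in L^1_{\rm loc}$ is continuous on $\mathbb C$, and
$$
-\Delta(K_z*\Xi)=\Xi-z^2K_z*\Xi,\qquad-\Delta\big(z^{-2}(K_0-K_z)*\Xi\big)=K_z*\Xi .
$$
By interior regularity, the formula for $G_\lambda$ therefore defines a norm-continuous family of operators $L^2(\mathcal B)\to H^2(\mathcal B)$ for all $z\ne0$. In particular, $G_{-\kappa+i\sigma}$ has limits in this operator norm as $\sigma\to0^\pm$. Together with (4.1), this gives
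$$
\sup_{\lambda\in\Gamma}\|G_\lambda\|_{L^2(\mathcal B)\to H^2(\mathcal B)}<\infty.\tag{4.2}
$$

The next lemma replaces the smallness assumption of [HS2].

**Lemma 5.** *For all $\lambda\in\Gamma$ and $\Theta\in L^2(\mathcal B)^6$,*
$$
\|\Theta\|\le C\big(\|\Theta+\mathcal C^*G_\lambda\Theta\|+\|\Pi G_\lambda\Theta\|\big).
$$

*Proof.* For large $|\lambda|$, (4.1) gives $\|\mathcal C^*G_\lambda\|\le1/2$, and the claim follows.

The remaining $G_\lambda$, together with the two limits at $-\kappa$, form a norm-compact set of operators $L^2(\mathcal B)\to H^2(\mathcal B)$. So it suffices to prove the inequality for each $G$ in this set separately. The operator $\mathcal C^*G$ is compact on $L^2(\mathcal B)^6$. It therefore suffices to show that $\Theta+\mathcal C^*G\Theta=0$ and $\Pi G\Theta=0$ imply $\Theta=0$.

In that case $W=G\Theta$ is divergence-free, and $(\lambda-\Delta)W+\mathcal C^*W=\mathbb P\Theta-\Theta$ is curl-free in $\mathcal B$. By (3.9), $\mathcal C^*W=0$. Hence $\Theta=0$. ∎

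Call $(r,a)\in L^2(\mathbb R^3)^3\times H^1(\mathbb R^3)^3$ an *exterior pair* if $r$ and $a$ vanish outside $\Omega$. For such a pair set
$$
M_\tau(r,a)=\tau^{-2}\|e^{-\tau d}r\|_\Omega+\tau^{-1}\|e^{-\tau d}a\|_\Omega .
$$

**Proposition 6.** *Let $\tau$ be large and $\lambda\in\Gamma$. There is a linear map*
$$
L^2(\mathcal B)^6\ni\mathsf R\longmapsto(\Xi,F)\in L^2(\mathcal B)^6\times\mathcal Y
$$
*of norm at most $e^{C\tau}$, norm-continuous in $\lambda$ away from $|\lambda|=\tau^2$, such that $Z=G_\lambda\Xi$ solves*
$$
(\lambda-\Delta)Z+\mathbb P\mathcal CZ=\mathbb P(\mathsf R-F)\quad\text{in }\mathbb R^3.\tag{4.3}
$$
*It has the following properties.*

1. *If $|\lambda|\le\tau^2$ and $\mathsf R=(r,\operatorname{curl}a)$ for an exterior pair $(r,a)$, then $\|Z\|_D\le CM_\tau(r,a)$.*
2. *If $|\lambda|>\tau^2$, then $\|Z\|_D\le C|\lambda|^{-1}\|\mathsf R\|$.*

*Proof.* If $|\lambda|>\tau^2$, then $\|\mathcal CG_\lambda\|\le1/2$ by (4.1). Take $F=0$ and $\Xi=(I+\mathcal CG_\lambda)^{-1}\mathsf R$, and apply (4.1) again.

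Now let $|\lambda|\le\tau^2$. Let $C_1$ be the constant in (3.5). Put $\varrho=1$ on $D$ and $\varrho=e^{C_1\tau}$ on $\mathcal B\setminus D$. For $\Theta\in L^2(\mathcal B)^6$ define
$$
W=(\varphi,\Psi)=G_{\bar\lambda}\Theta,\qquad E=\Theta+\mathcal C^*W,\qquad T\Theta=(\varrho E,\ e^{C_1\tau}\Pi W)\in L^2(\mathcal B)^6\times\mathcal Y.
$$
Lemma 5 and (4.2) give $\|\Theta\|+\|W\|_{H^2(\mathcal B)}\le C\|T\Theta\|$. In particular $T^*T$ is invertible. Proposition 4, applied with $\bar\lambda$, then gives
$$
\tau^2\|e^{\tau d}\varphi\|_\Omega+\tau\|e^{\tau d}\operatorname{curl}\Psi\|_\Omega\le C\|T\Theta\|.\tag{4.4}
$$

Set $y=(y_1,y_2)=T(T^*T)^{-1}\big((G_\lambda\mathsf R)|_{\mathcal B}\big)$. Then $y\in\operatorname{Ran}T$, and
$$
\langle y,T\Theta\rangle=\langle\mathsf R,W\rangle\quad\text{for all }\Theta.\tag{4.5}
$$
Choosing $\Theta$ with $T\Theta=y$ gives $\|y\|\le C\|\mathsf R\|$. In the situation of property 1, we have $\langle\mathsf R,W\rangle=\langle r,\varphi\rangle+\langle a,\operatorname{curl}\Psi\rangle$. The same choice of $\Theta$ and (4.4) then give $\|y\|\le CM_\tau(r,a)$.

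Put $Z_0=\varrho y_1$ and $F=e^{C_1\tau}y_2$. Identity (4.5) says that
$$
Z_0=G_\lambda(\mathsf R-F-\mathcal CZ_0)\quad\text{in }\mathcal B.
$$
Here $\mathcal CZ_0$ is a sum of $L^2$ fields supported in $\operatorname{supp}h$ and first derivatives of such fields, all of norm at most $C\|Z_0\|$. The convolution operator $G_\lambda$ commutes with derivatives. So (4.2) gives $\|Z_0\|_{H^1(\mathcal B)}\le e^{C\tau}\|\mathsf R\|$.

Thus $\Xi=\mathsf R-F-\mathcal CZ_0$ lies in $L^2(\mathcal B)^6$ with the required bound. The field $Z=G_\lambda\Xi$ equals $Z_0$ in $\mathcal B$, so it solves (4.3). Also $\|Z\|_D=\|y_1\|_D\le\|y\|$, which proves property 1. Every operator in the construction depends continuously on $\lambda$. ∎

## 5. The residual of an extension

We use two facts on vector potentials [ABDG, Theorems 3.12 and 3.17, Corollary 2.15]. Every $b\in L^2_\sigma(D)$ has a vector potential, which is smooth up to the boundary if $b$ is. Every $b\in\mathscr X$ has a potential $A$, depending linearly on $b$, with $A\times n=0$ on $\partial D$ and $\|A\|_{H^{k+1}}\le C_k\|b\|_{H^k}$ for all $k\ge0$.

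Use the second fact on $\mathscr X$ and the first on a basis of $X_{\rm har}$. We obtain a linear operator $\mathcal A$ on $L^2_\sigma(D)$ such that
$$
\operatorname{curl}\mathcal Ab=b,\qquad\|\mathcal Ab\|_{H^{k+1}}\le C_k\|b\|_{H^k},\qquad\mathcal Ab\times n=0\ \text{ if }b\in\mathscr X.
$$
Let $\mathcal E_0$ be a linear extension operator, bounded from $H^k(D)$ to $H^k(\mathbb R^3)$ for every $k$, with supports in a fixed compact subset of $\mathcal B_R$. Then $\mathcal E=\operatorname{curl}\mathcal E_0\mathcal A$ is a divergence-free extension operator, bounded in every $H^k$ norm. We let it act on pairs componentwise.

In particular, $h^\infty=\mathcal EH_*$ is a smooth, compactly supported, divergence-free extension of $H_*$. The Lipschitz field $b=h-h^\infty$ vanishes outside $\Omega$, so
$$
|b|\le Cd,\qquad|\nabla b|\le C.\tag{5.1}
$$
If $f\in H^k(\mathbb R^3)$ vanishes outside $\Omega$, then $f\in H^k_0(\Omega)$. Hardy's inequality [Gr, Theorem 1.4.4.4] gives
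$$
\|e^{-\tau d}f\|_\Omega\le C_k\tau^{-k}\|d^{-k}f\|_\Omega\le C_k\tau^{-k}\|f\|_{H^k}.\tag{5.2}
$$
Put $\iota=0$ if $h$ is smooth, and $\iota=1$ otherwise.

**Lemma 7.** *To each $V\in D(\mathbb S)$ one can associate linearly an exterior pair $(r,a)$ such that $\mathcal RV:=(r,\operatorname{curl}a)$ satisfies*
$$
(-\Delta+\mathbb P\mathcal C)\mathcal EV-\mathcal E\mathbb SV=\mathbb P\mathcal RV,\qquad\|\mathcal RV\|\le C\|\mathbb SV\|.\tag{5.3}
$$
*Moreover, for $N\ge1$, $V\in D(\mathbb S^{N+1})$ and $\tau\ge1$,*
$$
M_\tau(r,a)\le C_N\tau^{-2N-2}\|\mathbb S^{N+1}V\|+C\iota\big(\tau^{-2}\|V\|+\tau^{-3}\|\mathbb SV\|\big).\tag{5.4}
$$

*Proof.* Write $V=(v,H)$, $\mathbb SV=(v_1,H_1)$ and $\mathcal EV=(\tilde v,\tilde H)$. There is a unique $q$ of mean zero on $D$ such that
$$
\nabla q=v_1+\Delta v+H_*\cdot\nabla H+H\cdot\nabla H_* .
$$
The field $\operatorname{curl}H+H_*\times v-\mathcal AH_1$ is curl-free in $D$. Its tangential trace vanishes, by the boundary conditions and because $H_1\in\mathscr X$. Its zero extension is therefore curl-free in $\mathbb R^3$, and hence a gradient. So there is a unique $\theta$ of mean zero on $D$ such that
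$$
\nabla\theta=\operatorname{curl}H+H_*\times v-\mathcal AH_1\quad\text{in }D.
$$
Define
$$
\begin{aligned}
r&=-\Delta\tilde v-h\cdot\nabla\tilde H-\tilde H\cdot\nabla h+\nabla\mathcal E_0q-\mathcal Ev_1,\\
a&=\operatorname{curl}\tilde H+h\times\tilde v-\mathcal E_0\mathcal AH_1-\nabla\mathcal E_0\theta .
\end{aligned}
$$
Both fields vanish in $D$ and outside $\mathcal B_R$. The identity in (5.3) follows by applying $\mathbb P$ to $r$ and taking the curl of $a$. By (2.1), $\|r\|+\|a\|_{H^1}\le C\|\mathbb SV\|$.

Suppose that $h$ is smooth and $V\in D(\mathbb S^{N+1})$. By (2.1), $\|\mathbb S^{N+1}V\|$ controls $V$ in $H^{2N+2}$ and $\mathbb SV$ in $H^{2N}$. It therefore controls $q$ in $H^{2N+1}$ and $\theta$ in $H^{2N+2}$. Hence
$$
\|r\|_{H^{2N}}+\|a\|_{H^{2N+1}}\le C_N\|\mathbb S^{N+1}V\|,
$$
and (5.2) gives (5.4).

For general $h$, write $h=h^\infty+b$. The pair formed with $h^\infty$ has just been estimated. The remainder is $(-b\cdot\nabla\tilde H-\tilde H\cdot\nabla b,\ b\times\tilde v)$. By (5.1) and $de^{-\tau d}\le1/\tau$, it contributes at most $C\tau^{-3}\|V\|_{H^1}+C\tau^{-2}\|V\|$ to $M_\tau$. ∎

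## 6. Proof of Theorem 1

### Part (a)

Fix $\kappa'\in(\kappa,\kappa_*)$ and an integer $N\ge s/2$. Let $\tau$ be large, and write $|V_0|_s=\|\mathbb S^{s/2}V_0\|$.

*Step 1: smoothing.* Put
$$
V^\tau(t)=e^{-t\mathbb S}\big[I-(I-e^{-\mathbb S/\tau^2})^N\big]V_0=\sum_{j=1}^N(-1)^{j+1}\binom Nje^{-(t+j\tau^{-2})\mathbb S}V_0 .
$$
Using the second estimate in (2.2) $N$ times, with $\alpha=s/(2N)$, we get
$$
\|e^{-t\mathbb S}V_0-V^\tau(t)\|\le C\tau^{-s}e^{-\kappa t}|V_0|_s.\tag{6.1}
$$
Let $w(t)=e^{\kappa t}V^\tau(t)$. For $\beta\in\{0,s\}$ and $k\ge\beta/2$, the first estimate in (2.2) gives
$$
\|\mathbb S^kw(t)\|\le C(t+\tau^{-2})^{\beta/2-k}e^{-(\kappa'-\kappa)t}|V_0|_\beta.\tag{6.2}
$$
In particular,
$$
\|\mathbb S^{N+1}w\|_{L^2(0,\infty)}\le C\tau^{2N+1-s}|V_0|_s,\qquad\|\mathbb Sw\|_{L^2(0,\infty)}\le C\tau^{2-s}|V_0|_s\ \text{ if }s\le2.\tag{6.3}
$$

Extend $w$ to $t<0$ by Seeley's reflection operator [Se]. This operator acts only on the time variable. It preserves smoothness, produces functions that vanish for $t\le-1$, and is bounded on vector-valued $L^1$ and $H^j$ for every $j$. The extension need not solve any equation for $t<0$.

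The extended $w$ is a Schwartz function with values in each $D(\mathbb S^k)$. Let $\hat w(\sigma)=\int e^{-i\sigma t}w(t)\,dt$. Since $w'=(\kappa-\mathbb S)w$ for $t>0$ and $\mathbb S^{-1}$ is bounded, Plancherel's theorem gives
$$
\|\langle\sigma\rangle^j\mathbb S^k\hat w\|_{L^2(\mathbb R)}\le C\|\mathbb S^{j+k}w\|_{L^2(0,\infty)}\qquad(j,k=0,1,2,\dots).\tag{6.4}
$$

*Step 2: construction.* For $\sigma\ne0$, apply Proposition 6 with $\lambda=-\kappa+i\sigma$ and $\mathsf R=\mathcal R\hat w(\sigma)$. Call the resulting fields $Z_\sigma$ and $F_\sigma$. They are continuous in $\sigma$ outside a finite set. By (4.1) and (5.3),
$$
\|Z_\sigma\|_{H^2(\mathbb R^3)}+\|F_\sigma\|\le e^{C\tau}\big(1+|\sigma|^{-1/2}\big)\|\mathbb S\hat w(\sigma)\|.\tag{6.5}
$$
The right side is integrable against every power of $\langle\sigma\rangle$. Therefore
$$
(Z,F)(t)=\frac1{2\pi}\int_{\mathbb R}e^{(-\kappa+i\sigma)t}(Z_\sigma,F_\sigma)\,d\sigma
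$$
is smooth in $t$ with values in $H^2(\mathbb R^3)\times\mathcal Y$.

For $t\ge0$, (4.3) and Fourier inversion give
$$
(\partial_t-\Delta+\mathbb P\mathcal C)Z=\mathbb P(\mathcal RV^\tau-F).
$$
On the other hand, $\partial_tV^\tau=-\mathbb SV^\tau$, so (5.3) gives
$$
(\partial_t-\Delta+\mathbb P\mathcal C)\mathcal EV^\tau=\mathbb P\mathcal RV^\tau .
$$
Thus the divergence-free pair
$$
U=\mathcal EV^\tau-Z
$$
satisfies $(\partial_t-\Delta+\mathbb P\mathcal C)U=\mathbb PF$. The second components of $\mathcal CU$ and $F$ are already divergence-free, so $U$ solves (1.2).

*Step 3: the cost.* By (6.2) with $\beta=0$, and by (6.4),
$$
\sup_\sigma\|\mathbb S\hat w(\sigma)\|\le C\|\mathbb Sw\|_{L^1(0,\infty)}\le C\tau^2\|V_0\|,
$$
$$
\int\|\mathbb S\hat w\|\,d\sigma\le C\|\mathbb S^2w\|_{L^2(0,\infty)}\le C\tau^4\|V_0\|.
$$
Also $\|\mathcal EV^\tau(t)\|_{H^2}\le C\tau^2e^{-\kappa t}\|V_0\|$. Integrating (6.5), we obtain
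$$
\|U(t)\|_{H^2(\mathbb R^3)}+\|F(t)\|\le e^{C\tau}e^{-\kappa t}\|V_0\|.\tag{6.6}
$$

*Step 4: the error.* In $D$ we have $V^\tau-U=Z$, and $\|Z(t)\|_D\le e^{-\kappa t}\int\|Z_\sigma\|_D\,d\sigma$.

The set of $\sigma$ with $|\lambda|\le\tau^2$ has measure at most $2\tau^2$. On it, use property 1 of Proposition 6, then (5.4), the Cauchy–Schwarz inequality and (6.4):
$$
\begin{aligned}
\int_{|\lambda|\le\tau^2}\|Z_\sigma\|_D\,d\sigma
&\le C\tau^{-2N-1}\|\mathbb S^{N+1}\hat w\|_{L^2}+C\iota\tau^{-2}\big(\|\langle\sigma\rangle\hat w\|_{L^2}+\|\mathbb S\hat w\|_{L^2}\big)\\
&\le C\tau^{-2N-1}\|\mathbb S^{N+1}w\|_{L^2(0,\infty)}+C\iota\tau^{-2}\|\mathbb Sw\|_{L^2(0,\infty)}.
\end{aligned}
$$
On the complement, $|\sigma|\ge\tau^2/2$. Property 2 of Proposition 6, (5.3) and (6.4) give
$$
\begin{aligned}
\int_{|\lambda|>\tau^2}\|Z_\sigma\|_D\,d\sigma&\le C\Big(\int_{|\sigma|\ge\tau^2/2}|\sigma|^{-2N-2}d\sigma\Big)^{1/2}\|\langle\sigma\rangle^N\mathbb S\hat w\|_{L^2}\\
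&\le C\tau^{-2N-1}\|\mathbb S^{N+1}w\|_{L^2(0,\infty)}.
\end{aligned}
$$
Recall that $s\le2$ when $\iota=1$. By (6.3), both integrals are at most $C\tau^{-s}|V_0|_s$. Together with (6.1), this gives
$$
\|e^{-t\mathbb S}V_0-U(t)\|_D\le C\tau^{-s}e^{-\kappa t}|V_0|_s .
$$
Take $\tau=C'\varepsilon^{-1/s}$ with $C'$ large. This proves (1.3), and (6.6) becomes (1.4). ∎

### Part (b)

Put $\tilde H=\mathcal EH'$ and
$$
r=-h\cdot\nabla\tilde H-\tilde H\cdot\nabla h+\nabla\mathcal E_0(H_*\cdot H'),\qquad a=\operatorname{curl}\tilde H .
$$
Since $H_*$ and $H'$ are curl-free in $D$, this is an exterior pair. It satisfies
$$
(-\Delta+\mathbb P\mathcal C)(0,\tilde H)=\mathbb P(r,\operatorname{curl}a).
$$
All norms on $X_{\rm har}$ are equivalent. If $h$ is smooth, (5.2) therefore gives $M_\tau(r,a)\le C_k\tau^{-k}\|H'\|$ for every $k$.

In general, the field $b=h-h^\infty$ adds to $r$ a term bounded pointwise by $C\|H'\|$. Since $\|e^{-\tau d}\|_\Omega\le C\tau^{-1/2}$, we get $M_\tau(r,a)\le C\tau^{-5/2}\|H'\|$.

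In both cases, $M_\tau(r,a)\le C\tau^{-1/\nu}\|H'\|$. Apply Proposition 6 with $\lambda=0$, $\mathsf R=(r,\operatorname{curl}a)$ and $\tau=C'\varepsilon^{-\nu}$. Set $U'=(0,\tilde H)-Z$ and $F'=F$. The claims follow from Proposition 6 and the last line of (4.1). ∎

## 7. Proof of Theorem 2

The obstruction is the pressure. A Stokes flow concentrated at distance $1/k$ from the wall creates a pressure at that scale. A remote force of size $e^{o(k)}$ cannot do so.

Since $h=0$, only the velocity equation matters. Let $A=-\mathbb P_D\Delta$ be the Stokes operator. Choose coordinates so that $0\in\partial D$, with inward normal $e_3$. Write $\mathsf b_r$ for the ball of centre $\rho e_3$ and radius $r$. Fix $\rho$ so small that $\mathsf b_\rho\subset D$ and $\overline{\mathsf b_{2\rho}}\cap\overline Y=\emptyset$.

Fix a divergence-free $w_0\in C_c^\infty(\mathbb R^3_+)^3$ with $\|w_0\|=1$, whose third component $w_{0,3}$ is not identically zero. For large $k$ put
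$$
v_0^k(x)=k^{3/2}w_0(kx)\in C_c^\infty(D)^3,\qquad v^k(t)=e^{-tA}v_0^k .
$$
For integers $j\ge 0$ we have $A^jv^k_0=(-\Delta)^jv_0^k$. By interpolation, $\|A^{s/2}v_0^k\|\le C_2k^s$.

**Claim.** *There is $c_0>0$ such that the following holds for $k\ge c_0^{-2}$. Let $u\in L^1(0,1;L^2+L^6)$ be divergence-free and solve $\partial_tu-\Delta u+\nabla p=f$ in $\mathbb R^3$, with $f\in L^1(0,1;L^2(Y))$. If $\|u(t)-v^k(t)\|_D\le c_0$ for a.e. $t\in(0,1)$, then $\|f\|_{L^1L^2}\ge e^{c_0k}$.*

The theorem follows from the Claim. Take $k=(c_0/(C_2\varepsilon))^{1/s}$ and $V_0=(v_0^k,0)/(C_2k^s)$. By linearity, for small $\varepsilon$,
$$
\|F\|_{L^1L^2}\ge \frac{e^{c_0k}}{C_2k^s}\ge\exp(c\varepsilon^{-1/s}).
$$

*Proof of the Claim.* Suppose that it fails. For every large integer $n$ there are then $k=k_n\ge n^2$ and a solution $(u^n,f^n)$ with
$$
\|u^n(t)-v^k(t)\|_D\le1/n\ \text{ for a.e. }t,\qquad\|f^n\|_{L^1L^2}\le e^{k/n}.
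$$
In particular $\|u^n(t)\|_D\le2$.

*Step 1: rescaling.* Extend $v^k$ by zero, and put
$$
w^n(t,y)=k^{-3/2}v^k(t/k^2,y/k),\qquad\tilde u^n(t,y)=k^{-3/2}u^n(t/k^2,y/k).
$$
By the energy identity, $w^n$ is bounded in $L^\infty(0,\infty;L^2)$ and $\nabla w^n$ is bounded in $L^2(0,\infty;L^2)$. Pass to a subsequence with weak limit $w$.

The field $w$ is divergence-free and vanishes for $y_3<0$. Hence $w\in L^2_{\rm loc}([0,\infty);H_0^1(\mathbb R^3_+))$. For every divergence-free $\zeta\in C_c^\infty([0,\infty)\times\mathbb R^3_+)^3$,
$$
\int_0^\infty\!\!\int w\cdot(\partial_t+\Delta)\zeta=-\int w_0\cdot\zeta(0).\tag{7.1}
$$
Moreover, $\tilde u^n\to w$ in distributions on $(0,\infty)\times\mathbb R^3_+$.

*Step 2: the limit has no pressure.* Fix $\theta\in C_c^\infty(0,\infty)$. For large $n$ define
$$
P_n=\int_0^1\theta(k^2t)\,(\partial_t-\Delta)u^n\,dt .
$$
The difference $P_n-\mathbb P\int\theta(k^2t)f^n\,dt$ is divergence-free and curl-free. Its spatial mollifications are harmonic and lie in $L^6(\mathbb R^3)$, so it vanishes. Consequently $P_n$ is harmonic outside $\overline Y$, and
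$$
\|P_n\|_{\mathsf b_{2\rho}}\le Ce^{k/n}.\tag{7.2}
$$

Let $\eta_k=k^3\eta(k\,\cdot)$, where $\eta$ is a radial mollifier supported in the unit ball. By the mean value property, in $\mathsf b_{\rho-1/k}$ we have
$$
P_n=\eta_k*P_n=-\int_0^1\big(k^2\theta'(k^2t)\,\eta_k+\theta(k^2t)\,\Delta\eta_k\big)*u^n(t)\,dt .
$$
Only the values of $u^n$ in $D$ enter here. Since $\|\Delta\eta_k\|_{L^1}\le Ck^2$,
$$
\|P_n\|_{\mathsf b_{\rho-1/k}}\le C.\tag{7.3}
$$

Expansion in spherical harmonics gives
$$
I(r):=\|P_n\|^2_{\mathsf b_r}=\sum_jc_jr^j\qquad(r\le2\rho),\qquad c_j\ge0 .
$$
Split the sum at $L=4k/n$. By (7.2), and since $k/n\to\infty$,
$$
\sum_{j>L}c_j\rho^j\le2^{-L}I(2\rho)\le C(e^2/16)^{k/n}\to0 .
$$
Fix $\ell>0$. For $j\le L$ and large $n$,
$$
\rho^j-(\rho-\ell/k)^j\le\frac{j\ell}{k\rho}\,\rho^j\le\frac{C\ell}n\,(\rho-1/k)^j .
$$
Together with (7.3), these two bounds show that $I(\rho)-I(\rho-\ell/k)\to0$.

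Let $K\subset\mathbb R^3_+$ be compact, and take $\ell=\max_K|y|$. For large $n$ we have $k^{-1}K\subset\mathsf b_\rho\setminus\mathsf b_{\rho-\ell/k}$. Therefore
$$
\Big\|\int\theta(t)(\partial_t-\Delta)\tilde u^n\,dt\Big\|_K=\|P_n\|_{k^{-1}K}\to0 .
$$
Since $\theta$ and $K$ are arbitrary, $(\partial_t-\Delta)w=0$ in $(0,\infty)\times\mathbb R^3_+$.

*Step 3: contradiction.* By Steps 1 and 2, $w$ is an energy solution of the Dirichlet heat equation in $\mathbb R^3_+$. In particular it is continuous in time with values in $L^2$. Since $w(t)\in L^2_\sigma(\mathbb R^3_+)$ for a.e. $t$, also $w(0)\in L^2_\sigma(\mathbb R^3_+)$. Then (7.1) gives $w(0)=w_0$.

Hence $w(t)$ is the restriction to $\mathbb R^3_+$ of $e^{t\Delta}w_0^{\rm odd}$, where every component of $w_0$ is extended oddly in $y_3$. For $t>0$, the real-analytic function $e^{t\Delta}\operatorname{div}w_0^{\rm odd}$ vanishes in $\mathbb R^3_+$, and hence everywhere. So $\operatorname{div}w_0^{\rm odd}=0$.

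But for $y_3<0$, using $\operatorname{div}w_0=0$, we have
$$
\operatorname{div}w_0^{\rm odd}(y)=2(\partial_3w_{0,3})(y_1,y_2,-y_3).
$$
Since $w_0$ has compact support, this forces $w_{0,3}\equiv0$, a contradiction. This proves the Claim and Theorem 2. ∎
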